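\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\usepackage[a4paper,hmargin={3cm,3cm},centering]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\Rel}{\mathcal R}
\newcommand{\lE}{\mathbb E^{\log}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}

\begin{document}

\title[Multiplicative rigidity for Beatty sequences]{Product representations and multiplicative rigidity for Beatty sequences}
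\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Studying the multiplicative structure of Beatty sequences, we show that for distinct positive reals $\alpha,\beta$, not both rational, the ratios $[\alpha n]/[\beta n]$ generate the group of positive rationals, and that a completely additive function which converges along these ratios is a multiple of the logarithm. This proves conjectures of K\'atai and Phong, who had settled the case $[\sqrt2n]/n$. We allow arbitrary shifts, values in any locally compact abelian group, and an exceptional set of logarithmic density zero. We also obtain simultaneous versions for any number of slopes under a mild independence condition, and we remove the hypothesis on rational relations from a theorem of Ter\"av\"ainen and Walker on the Liouville function. The proofs start from exact product identities for integer parts. These isolate a two-term relation on a Bohr set, which is then solved using known results on two-point correlations.
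\end{abstract}

\keywords{Beatty sequences, product representations, additive and multiplicative functions, Bohr sets, Liouville function}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generation and rigidity}

Let $\Q_+$ be the multiplicative group of positive rationals, and let $\M$ be the set of completely multiplicative functions on $\N$ with values in the unit circle. We identify $\M$ with the group of characters of $\Q_+$. We are concerned with products
\begin{equation}\label{E:Phi}
\Phi(n)=f_1(a_1(n))\cdots f_k(a_k(n)),\qquad f_1,\dots,f_k\in\M,
\end{equation}
where the $a_j$ are integer sequences tending to $+\infty$. When the $a_j$ grow linearly, $\Phi(n)$ converges for the choice $f_j(n)=n^{it_j}$ with $t_1+\dots+t_k=0$. One expects no other examples unless there is an algebraic reason for them.

\begin{definition*}
The sequences $(a_1(n))_n,\dots,(a_k(n))_n$ are
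\begin{itemize}
\item \emph{jointly generating} if, for every large $n_0$, the vectors $(a_1(n),\dots,a_k(n))$, $n\ge n_0$, generate the group $\Q_+^k$;
\item \emph{jointly rigid} if the product \eqref{E:Phi} converges in logarithmic density\footnote{A sequence $u(n)$ \emph{converges to $C$ in logarithmic density on a set $B$} if, for each neighborhood $U$ of $C$, the set $\{n\in B\cap\N: u(n)\notin U\}$ has logarithmic density zero. When $B$ is not mentioned, it is $\N$.} only when $f_j(n)=n^{it_j}$ for all $j$ and $n$, with real numbers $t_j$ of sum zero.
\end{itemize}
\end{definition*}

The two notions are linked by duality: the sequences are jointly generating if, and only if, $\Phi(n)=1$ for all large $n$ forces $f_1=\dots=f_k=1$. Elliott's book \cite{El} develops this point of view systematically.

Erd\H os showed (in \cite{Er}) that a real additive function with $f(n+1)-f(n)\to0$ is a multiple of the logarithm. K\'atai conjectured the analogous statement for the circle, namely that $f\in\M$ and $f(n+1)-f(n)\to0$ imply $f(n)=n^{it}$. This was proved by Wirsing (see \cite{WTS}), and Klurman later showed (in \cite{Kl}) that convergence on average is enough. The group generated by the ratios $(an+b)/(cn+d)$, with integer coefficients, was determined by Elliott and Kish (in \cite{EK}). Because of Dirichlet characters, it can be a proper subgroup of $\Q_+$.

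K\'atai and Phong (in \cite{KP1}) turned to linear forms with irrational coefficients, for which no such obstruction is expected.

\begin{conjecture}[K\'atai--Phong]\label{C:KP}
Let $\alpha,\beta$ be distinct positive reals, not both rational.
\begin{itemize}
\item[(i)] The ratios $[\alpha n]/[\beta n]$ generate $\Q_+$.
\item[(ii)] If $f\colon\N\to\R$ is completely additive and $f([\alpha n])-f([\beta n])\to C$, then $f(n)=C\log n/\log(\alpha/\beta)$.
\end{itemize}
\end{conjecture}

They proved both statements for $(\alpha,\beta)=(\sqrt2,1)$, and studied the circle-valued version for the same pair in a series of later papers (see \cite{KP2,KP3,KP5}). The result of \cite{KP5} says, in the present terminology, that $([\sqrt2n])_n$ and $(n)_n$ are jointly rigid. We know of no other pair for which Conjecture~\ref{C:KP} has been settled. Our main result proves it for all pairs, in a stronger form.

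\begin{mainthm}\label{T:A}
Let $\alpha,\beta>0$ be not both rational, and let $\gamma,\delta\in\R$ satisfy $(\alpha,\gamma)\ne(\beta,\delta)$.
\begin{itemize}
\item[(i)] For every large $n_0$, the ratios $[\alpha n+\gamma]/[\beta n+\delta]$, $n\ge n_0$, generate $\Q_+$.
\item[(ii)] Let $G$ be a locally compact Hausdorff abelian group and $f\colon\N\to G$ be completely additive. If
\[f([\alpha n+\gamma])-f([\beta n+\delta])\to C\quad\text{in logarithmic density},\]
then there is a continuous homomorphism $\phi\colon\R\to G$ such that $f(n)=\phi(\log n)$ for all $n\in\N$, and $C=\phi(\log(\alpha/\beta))$.
\end{itemize}
\end{mainthm}

Conjecture~\ref{C:KP} is contained in the case $\gamma=\delta=0$, $G=\R$. The method also applies to any number of sequences, with a different function on each.

\begin{mainthm}\label{T:B}
Let $\alpha_1,\dots,\alpha_k>0$. Suppose that
\begin{itemize}
\item[(i)] $\alpha_1,\dots,\alpha_k$ are linearly independent over $\Q$; or
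\item[(ii)] $\alpha_i+\alpha_j$ and $\alpha_i-\alpha_j$ are irrational for all $i\ne j$.
\end{itemize}
Then $([\alpha_1n])_n,\dots,([\alpha_kn])_n$ are jointly generating and jointly rigid.
\end{mainthm}

Two distinct slopes which are not both rational satisfy (i) when their ratio is irrational, and (ii) when it is rational. So Theorem~\ref{T:B} extends the result of \cite{KP5} to every such pair. For example, for every irrational $\alpha>0$, the pairs $(n,[\alpha n])$ generate $\Q_+^2$. Notice also that (ii) permits many rational relations, as in $(1,\sqrt2,2\sqrt2,\sqrt3,\sqrt2+\sqrt3)$.

For functions of finite order, neither (i) nor (ii) is needed.

\begin{mainthm}\label{T:C}
Let $\alpha_1,\dots,\alpha_k>0$ be distinct, with at most one of them rational, and let $\rho\in\N$. If $f_1,\dots,f_k\in\M$ satisfy $f_j^\rho=1$ for all $j$, and $\prod_jf_j([\alpha_jn])$ converges in logarithmic density, then $f_1=\dots=f_k=1$. Consequently, the vectors $([\alpha_1n],\dots,[\alpha_kn])$ generate $\Q_+^k$ modulo $\rho$-th powers.
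\end{mainthm}

\subsection{Extension of a result on the Liouville function}

Correlations of real-valued multiplicative functions along two Beatty sequences were studied by Crn\v cevi\'c, Hern\'andez, Rizk, Sereesuchart and R.~Tao (in \cite{CHRST}), and by Ter\"av\"ainen and Walker (in \cite{TW}). For longer correlations of the Liouville function $\lambda$, the latter authors obtained the following.

\begin{theorem}[Theorem 1.6 (2), \cite{TW}]\label{T:TW}
Let $k\ge3$ and $\alpha\in\R_{>0}^k\setminus\Q^k$. Suppose that some $w\in\R_{>0}^k$ with a unique largest coordinate is orthogonal to every $v\in\Z^k$ with $v\cdot\alpha\in\Z$. Then
\begin{equation}\label{E:99}
\limsup_{x\to\infty}\Big|\frac1{\log x}\sum_{n\le x}\frac{\lambda([\alpha_1n])\cdots\lambda([\alpha_kn])}n\Big|<1.
\end{equation}
\end{theorem}

Our identities make the vector $w$ unnecessary.

\begin{mainthm}\label{T:D}
The bound \eqref{E:99} holds whenever $\alpha_1,\dots,\alpha_k>0$ are distinct and not all rational. Equivalently, $\lambda([\alpha_1n])\cdots\lambda([\alpha_kn])$ takes each sign on a set of positive lower logarithmic density.
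\end{mainthm}

\begin{example}
For $(\sqrt2,\sqrt2+1,\sqrt3,\sqrt3+1)$, the orthogonality condition forces $w_1=w_2$ and $w_3=w_4$, so Theorem~\ref{T:TW} does not apply. This tuple is singled out in \cite{TW} as lying beyond the methods of that paper. It is covered by Theorem~\ref{T:D}.
\end{example}

\subsection{Open questions}

We do not prove that the conditions in Theorem~\ref{T:B} are necessary, and Theorem~\ref{T:C} suggests that they are not.

\begin{question}
Does the conclusion of Theorem~\ref{T:B} hold for all distinct slopes of which at most one is rational? A first case not covered here is $(1,\sqrt2,1+\sqrt2)$.
\end{question}

Since our representations come from duality, we have no control over their size.

\begin{problem}
In Theorem~\ref{T:A} (i), bound the number of ratios needed to represent a given rational, and the largest $n$ that has to be used.
\end{problem}

\subsection{Strategy and outline}

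In Section~\ref{S:two} we show that if $f(m+h)\overline{f(m)}$ converges on a Bohr set, then $f$ is a twisted Dirichlet character away from finitely many primes. This combines theorems of Frantzikinakis and Host, Tao, and Klurman along established lines. In particular, the Bohr condition is removed as in \cite{CHRST,TW}.

Section~\ref{S:id} contains the main new ingredient, Proposition~\ref{P:ext}. To describe it, consider the vectors $(n,[\alpha n])$, which are the lattice points in a narrow strip along a line. A lattice point $(x,y)$ in a much wider strip satisfies, in $\Q_+^2$,
\[(x,y)=(x,y-s)\cdot(x+s',y)\cdot(x+s',y-s)^{-1}.\]
For suitable $s,s'$, and $(x,y)$ in a suitable residue class, each of the three points on the right is a fixed integer multiple of a point of the narrow strip. So a relation on the narrow strip spreads to a positive proportion of the wide one, where the coordinates can be varied separately. Forcing prescribed divisors on nearby integers is a familiar device (see \cite{Hi}), and the elimination of coordinates by differencing is the one behind the Gowers norms.

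In Section~\ref{S:iso} we use this to produce relations involving only $f_1$, mostly by crossing a discontinuity of one integer part. The idea of making a single integer part jump comes from the proof of Theorem~\ref{T:TW}. Proposition~\ref{P:ext} frees it from the positivity assumption, and lets us handle simultaneous jumps. The main results are deduced in Section~\ref{S:proofs}, and the appendix shows that two of the hypotheses are needed.

\subsection*{Notation}
We write $\N=\{1,2,\dots\}$, $[\cdot]$ for the integer part, $e(t)=e^{2\pi it}$, and $v_p$ for the $p$-adic valuation. On $\R^s$, $|\cdot|$ is the supremum norm and $\|\cdot\|$ is the distance to $\Z^s$. We put $\lE_{n\le x}u(n)=(\log x)^{-1}\sum_{n\le x}u(n)/n$. The finitely many terms in which an argument is not positive are always omitted. Products and quotients of vectors in $\Q_+^k$ are taken coordinatewise.

\section{Two-term relations on Bohr sets}\label{S:two}

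\subsection{Correlations of multiplicative functions}

For multiplicative functions bounded by $1$, the pretentious distance is given by
\[\D(f,g;x)^2=\sum_{p\le x}\frac{1-\operatorname{Re}f(p)\overline{g(p)}}p.\]
It satisfies the triangle inequality, as well as $\D(ff',gg';x)\le\D(f,g;x)+\D(f',g';x)$. Uniformly in $t$ one has $\D(1,n^{it};x)^2=\log\log x-\log|\zeta(1+1/\log x+it)|+O(1)$. Together with the Vinogradov--Korobov bound for $\zeta$, this gives the standard estimates
\begin{equation}\label{E:VK}
\begin{aligned}
\D(1,n^{it};x)^2&=\log(1+|t|\log x)+O(1)&&(|t|\le1),\\
\D(1,n^{it};x)^2&\ge\tfrac13\log\log x-O(1)&&(1\le|t|\le x^3).
\end{aligned}
\end{equation}
We quote three results, each in the special case that we need.

\begin{theorem}[Corollary 1.4, \cite{FH}]\label{T:FH}
If $f\in\M$, $h\in\Z$ and $\theta$ is irrational, then $\lE_{m\le x}e(\theta m)f(m+h)\overline{f(m)}\to0$.
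\end{theorem}

\begin{theorem}[Theorems 1.2 and 1.3, \cite{Ta}]\label{T:Tao}
Let $Q\in\N$, $a,h\in\Z$ with $h\ne0$, and $\varepsilon>0$. There is $A\in\N$ with the following property. If $x\ge A$, $f\in\M$, and $\D(f,\chi n^{it};x)^2\ge A$ for all Dirichlet characters $\chi$ of modulus at most $A$ and all $|t|\le Ax$, then
\[\big|\lE_{n\le x}f(Qn+a+h)\overline{f(Qn+a)}\big|\le\varepsilon.\]
For $f=\lambda$, these averages tend to $0$.
\end{theorem}

\begin{theorem}[Corollary 1.4, \cite{Kl}]\label{T:Kl}
Let $Q\in\N$, $a,h\in\Z$ with $h\ne0$, and let $g\in\M$ satisfy $\D(g,1;\infty)<\infty$. Then
\[\frac1x\sum_{n\le x}g(Qn+a+h)\overline{g(Qn+a)}=\prod_{p\le x}\mu_p+o(1),\]
where $\mu_p$ is the mean value over $n$ of $g(p)^{v_p(Qn+a+h)-v_p(Qn+a)}$.\footnote{In \cite{Kl} each linear form has coprime coefficients. As $g$ is completely multiplicative, dividing a form by the greatest common divisor of its coefficients changes both sides by the same unimodular constant.}
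\end{theorem}

\subsection{From Bohr sets to progressions}

A \emph{Bohr set} is a set of the form
\[B=\{m\in\Z:\|(m-a)\xi\|<\eta\},\qquad a\in\Z,\ \xi\in\R^s,\ \eta>0.\]
Such a set has bounded gaps, hence positive lower logarithmic density.

\begin{lemma}\label{L:weight}
For $B$ as above, there are $Q\in\N$, $\kappa>0$ and a weight $\omega\colon\Z\to[0,1]$ vanishing outside $B$ such that, for all $f\in\M$ and $h\in\Z$,
\begin{equation}\label{E:weight}
\lE_{m\le x}\omega(m)f(m+h)\overline{f(m)}=\kappa\,\lE_{n\le x}f(Qn+a+h)\overline{f(Qn+a)}+o(1).
\end{equation}
In particular, $\lE_{m\le x}\omega(m)\to\kappa$.
\end{lemma}

\begin{proof}
The rational numbers of the form $u\cdot\xi$, $u\in\Z^s$, form a finitely generated group. Let $Q$ be a common denominator for them. For a continuous function $F$ on $\R^s/\Z^s$, set
\[\omega(m)=\mathbf 1_{m\equiv a\ (Q)}F((m-a)\xi),\qquad \kappa=\frac1Q\lim_{x\to\infty}\frac1x\sum_{n\le x}F(Qn\xi).\]
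We claim that \eqref{E:weight} holds for every $F$. By linearity and uniform approximation, it suffices to take $F(z)=e(u\cdot z)$. If $u\cdot\xi$ is rational, then $\omega$ is the indicator of $a+Q\Z$ and $\kappa=1/Q$, so \eqref{E:weight} is a change of variable. Otherwise $\kappa=0$, and $\omega$ is a linear combination of sequences $e(\theta m)$ with $\theta$ irrational, so Theorem~\ref{T:FH} applies.

Now take $0\le F\le1$ with $F(0)=1$ and $F(z)=0$ for $\|z\|\ge\eta$. The set of $n$ with $F(Qn\xi)>1/2$ contains a Bohr set, so $\kappa>0$.
\end{proof}

\subsection{Tame functions}

\begin{definition*}
A function $f\in\M$ is \emph{tame} if there are $t\in\R$, $M_0\in\N$ and a Dirichlet character $\chi$ modulo $M_0$ such that $f(n)=\chi(n)n^{it}$ whenever $\gcd(n,M_0)=1$.
\end{definition*}

In this case, for every integer $a\ne0$, the function $\psi(n)=f(n)n^{-it}$ satisfies
\begin{equation}\label{E:const}
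\psi\ \text{is constant on}\ \{m\in\N: m\equiv a\bmod |a|M_0\},
\end{equation}
since each such $m$ equals $|a|m'$ with $m'\equiv a/|a|\bmod M_0$.

\begin{proposition}\label{P:tame}
Let $f\in\M$ and let $h$ be a nonzero integer. If $f(m+h)\overline{f(m)}$ converges in logarithmic density on a Bohr set, then $f$ is tame.
\end{proposition}

\begin{proof}
The limit $c$ has modulus $1$. By Lemma~\ref{L:weight}, there are $Q$ and $a$, where we may take $a>|h|$, such that
\begin{equation}\label{E:AP}
\lE_{n\le x}f(Qn+a+h)\overline{f(Qn+a)}\to c.
\end{equation}
As $|z-c|^2=2-2\operatorname{Re}\bar cz$ for $|z|=1$, the terms of this average converge to $c$ in logarithmic density.

We first show that $f$ is pretentious, comparing scales as in \cite{Ta2,Kl}. By \eqref{E:AP} and Theorem~\ref{T:Tao}, there is $A$ such that for every large $x$ we have $\D(f,\chi_xn^{it_x};x)^2<A$, for some $\chi_x$ of modulus at most $A$ and some $|t_x|\le Ax$. With $\rho=A!$, the character $\chi_x^\rho$ is principal, so $\D(f^\rho,n^{i\rho t_x};x)=O(1)$. Using this at $x$ and at $x^2$, we get
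\[\D(1,n^{i\rho(t_{x^2}-t_x)};x)=O(1),\]
and \eqref{E:VK} yields $t_{x^2}-t_x=O(1/\log x)$. Hence, along $x=2^{2^s}$, the numbers $t_x$ converge to some $t$, with $t_x-t=O(1/\log x)$. By \eqref{E:VK} again, $\D(f,\chi_xn^{it};x)=O(1)$ along this sequence. Some character $\chi$ occurs infinitely often among the $\chi_x$, and for it $\D(f,\chi n^{it};\infty)<\infty$.

Let $M_1$ be the modulus of $\chi$. Define $\psi_0\in\M$ by $\psi_0(p)=\chi(p)$ for $p\nmid M_1$ and $\psi_0(p)=1$ otherwise. Write $f(n)=n^{it}\psi_0(n)g(n)$, so that $g\in\M$ and $\D(g,1;\infty)<\infty$. Put $Q'=Qa(a+h)M_1$. By \eqref{E:const}, both $\psi_0(Q'n+a)$ and $\psi_0(Q'n+a+h)$ are constant. Since $(1+h/m)^{it}\to1$, the sequence $g(Q'n+a+h)\overline{g(Q'n+a)}$ converges in logarithmic density to a unimodular constant. By partial summation, the moduli of its ordinary averages have upper limit $1$.

Theorem~\ref{T:Kl}, applied with $Q'$, now forces $|\mu_p|=1$ for every $p$, because each $\mu_p$ has modulus at most $1$. If $p\nmid2hQ'$, the exponent in the definition of $\mu_p$ takes each of the values $0$ and $1$ with positive density, so $g(p)=1$. Thus $f$ is tame, with $M_0=2|h|Q'$.
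\end{proof}

\section{Product identities for integer parts}\label{S:id}

In this section and the next, $\alpha_1,\dots,\alpha_k$ are positive and not all rational, $\gamma_1,\dots,\gamma_k$ are real, and
\[\ba(n)=([\alpha_1n+\gamma_1],\dots,[\alpha_kn+\gamma_k]).\]

\subsection{Linearizing the integer parts}

Choose a basis $1,\theta_1,\dots,\theta_r$ for the $\Q$-span of $1,\alpha_1,\dots,\alpha_k$, and put $\theta=(\theta_1,\dots,\theta_r)$. There are $q\in\N$ and linear forms $L_j$ on $\R^{r+1}$ with integer coefficients such that $q\alpha_j=L_j(1,\theta)$. For $N=(N_0,\dots,N_r)\in\R^{r+1}$ and $y\in\R^r$, let
\[Y(N)=N_0\theta-(N_1,\dots,N_r),\qquad \ell_j(y)=L_j(0,y).\]
Then $Y(1,\theta)=0$. Applying $L_j$ to the identity $N_0(1,\theta)=N+(0,Y(N))$ gives
\begin{equation}\label{E:lin}
q\alpha_jN_0=L_j(N)+\ell_j(Y(N)).
\end{equation}
By the choice of basis, for rational $c_1,\dots,c_k$ we have
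\begin{equation}\label{E:dict}
\sum_jc_j\alpha_j=0\iff\sum_jc_jL_j=0,\qquad \sum_jc_j\alpha_j\in\Q\iff\sum_jc_j\ell_j=0.
\end{equation}

We call $b\in\Z^k$ \emph{admissible} if there is an open ball $\Omega\subseteq\R^r$ such that $[\ell_j(y)+\gamma_j]=b_j$ for all $y\in\Omega$ and all $j$. A point $y$ determines an admissible vector in this way as soon as $\ell_j(y)+\gamma_j\notin\Z$ for every $j$ with $\ell_j\ne0$. For any $b\in\Z^k$, put
\[\bA_b(N)=(L_1(N)+b_1,\dots,L_k(N)+b_k).\]
If $b$ is admissible with ball $\Omega$, then \eqref{E:lin} shows that
\begin{equation}\label{E:cell}
\bA_b(N)=\ba(qN_0)\qquad\text{for all }N\in\Z^{r+1}\text{ with }Y(N)\in\Omega.
\end{equation}

A \emph{class modulo $D$} is a coset $\Gamma$ of $D\Z^{r+1}$ in $\Z^{r+1}$. For $R>0$, we define the \emph{tube}
\[T(R,\Gamma)=\{N\in\Gamma:|Y(N)|<R\}.\]
On a tube we have $L_j(N)=q\alpha_jN_0+O(1)$.

\begin{lemma}\label{L:Bohr}
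For every $R>0$ and every class $\Gamma$, the set $L_1(T(R,\Gamma))$ contains a Bohr set.
\end{lemma}

\begin{proof}
Let $D$ be the modulus of $\Gamma$. By Kronecker's theorem, $Y(D\Z^{r+1})$ is dense in $\R^r$, so there is a point $N^*\in T(R,\Gamma)$. Put $a=L_1(N^*)$ and $\xi=(1,\theta)/(q\alpha_1)$, so that $L_1(\xi)=1$ and $Y(\xi)=0$. Suppose that $m\in\Z$ satisfies $\|(m-a)\xi/D\|<\eta$. Then $(m-a)\xi=v+z$ with $v\in D\Z^{r+1}$ and $|z|<D\eta$. The point $N=N^*+v$ lies in $\Gamma$, and
\[L_1(N)=m-L_1(z),\qquad Y(N)=Y(N^*)-Y(z).\]
If $\eta$ is small enough, then $|Y(N)|<R$ and $|L_1(z)|<1$. As $L_1(N)$ is an integer, it equals $m$.
\end{proof}

\subsection{Representable maps}

We consider maps $\Psi$ with values in $\Q_+^k$ which are defined on each tube once $N_0$ is large enough. The maps $\bA_b$ are of this kind.

\begin{definition*}
The map $\Psi$ is \emph{representable} if, for all $R>0$ and $M\in\N$, there is a class $\Gamma$ with modulus coprime to $M$ such that
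\begin{equation}\label{E:rep}
\Psi(N)=\mathbf c\prod_{i=1}^I\ba(n_i(N))^{\epsilon_i}\qquad\text{for all }N\in T(R,\Gamma)\text{ with }N_0\text{ large}.
\end{equation}
Here $\mathbf c\in\Q_+^k$, $I\ge0$ and $\epsilon_i=\pm1$ do not depend on $N$, and the $n_i(N)$ are integers with $n_i(N)=\kappa_iN_0+O(1)$ for some $\kappa_i>0$. All these data may depend on $R$ and $M$.
\end{definition*}

\begin{lemma}\label{L:group}
Products and quotients of representable maps are representable. If $\Psi$ is representable and $v\in\Z^{r+1}$, then so is $N\mapsto\Psi(N+v)$.
\end{lemma}

\begin{proof}
Given two maps, represent the first on a class whose modulus $D$ is coprime to $M$, and the second on a class whose modulus is coprime to $MD$. By the Chinese remainder theorem, the two classes intersect in a class with modulus coprime to $M$, on which both identities hold. For the translate, represent $\Psi$ on $T(R+|Y(v)|,\Gamma)$ and use the class $\Gamma-v$.
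\end{proof}

\subsection{Widening the tube}

The identity \eqref{E:cell} holds only for $Y(N)$ in a small ball. The next result supplies a substitute on tubes of any width, and also lets us dilate $b$.

\begin{proposition}\label{P:ext}
For every admissible $b$, there is $W\in\N$ such that $\bA_{db}$ is representable for all $d\in\N$ coprime to $W$. In particular, $\bA_b$ is representable.
\end{proposition}

\begin{proof}
Let $\Omega$ be a ball for $b$. For each $j$, there is $z_j\in\Q^{r+1}$ with
\begin{equation}\label{E:zj}
L_j(z_j)+b_j=0,\qquad Y(z_j)\in\Omega.
\end{equation}
Indeed, $Y$ is onto, and adding multiples of $(1,\theta)$ changes $L_j$ arbitrarily without changing $Y$. So there is a real solution. A rational one exists because $\Omega$ is open and rational points are dense in the hyperplane $L_j=-b_j$. Let $W$ be a multiple of $(2^k)!$ such that $Wz_j\in\Z^{r+1}$ for all $j$.

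Fix $d$ coprime to $W$, and fix $R$ and $M$. Let $M'$ be the product of the primes which divide $M$ but not $d$, and let $K$ be a large power of $WM'$. Then $\gcd(K,d)=1$. For $S\subseteq\{1,\dots,k\}$, put
\[d_S=d+K\sum_{j\in S}2^{j-1},\qquad v_S=K\sum_{j\in S}2^{j-1}z_j\in\Z^{r+1}.\]
The $d_S$ are the numbers $d+iK$, $0\le i<2^k$, each taken once. They are coprime to $K$. They are also pairwise coprime: a prime dividing two of them divides $iK$ for some $0<i<2^k$, and so it divides $K$. In particular, for $S\ne\emptyset$, the number $d_S$ is coprime to $dK$, hence to $M$. The congruences
\[N+v_S\in d_S\Z^{r+1}\qquad(S\ne\emptyset)\]
therefore define a class $\Gamma$ with modulus coprime to $M$.

Let $N\in T(R,\Gamma)$ and $S\ne\emptyset$. The integer point $N^S=(N+v_S)/d_S$ satisfies
\[Y(N^S)=\frac{Y(N)+K\sum_{j\in S}2^{j-1}Y(z_j)}{d+K\sum_{j\in S}2^{j-1}}.\]
As $K\to\infty$, the right-hand side tends to a convex combination of the $Y(z_j)$, uniformly for $|Y(N)|<R$. Since $\Omega$ is open and convex, we may fix $K$ so large that $Y(N^S)\in\Omega$ for all such $N$ and $S$. By \eqref{E:cell}, the $j$-th coordinate of $d_S\,\ba(qN^S_0)$ then equals
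\begin{equation}\label{E:vertex}
L_j(N+v_S)+d_Sb_j=L_j(N)+db_j+K\sum_{i\in S}2^{i-1}\big(L_j(z_i)+b_j\big).
\end{equation}
For $S=\emptyset$, the expression \eqref{E:vertex} is the $j$-th coordinate of $\bA_{db}(N)$. By \eqref{E:zj}, the expression is unchanged when $j$ is added to or removed from $S$. Its product over all $S$, with exponents $(-1)^{|S|}$, is thus equal to $1$. This holds for every $j$, so for large $N_0$ we obtain
\[\bA_{db}(N)=\prod_{S\ne\emptyset}\big(d_S\,\ba(qN_0^S)\big)^{(-1)^{|S|+1}}.\]
As $qN_0^S=(q/d_S)N_0+O(1)$, this is an identity of the form \eqref{E:rep}.
\end{proof}

\section{Isolating one function}\label{S:iso}

\subsection{Relations in the first coordinate}

For a Laurent polynomial $P=\sum_i\nu_iX^i$ with integer coefficients, write
\[\langle P\rangle(m)=\prod_i(m+i)^{\nu_i}.\]
Let $\Rel$ be the set of those $P$ for which the map $N\mapsto(\langle P\rangle(L_1(N)),1,\dots,1)$ is representable. Define $q_1\in\N$ by $L_1(\Z^{r+1})=q_1\Z$. By Lemma~\ref{L:group}, $\Rel$ is an additive group which is stable under multiplication by $X^{q_1}$ and $X^{-q_1}$.

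Throughout this subsection, $f_1,\dots,f_k\in\M$ and $\Phi(n)=\prod_jf_j([\alpha_jn+\gamma_j])$.

\begin{lemma}\label{L:transfer}
Let $P\in\Rel$ and $M\in\N$. There is a set $B\subseteq\N$ with the following properties.
\begin{itemize}
\item[(i)] For every $a\in q_1\Z$, the set $B$ contains all large elements of some Bohr set lying in $a+M\Z$.
\item[(ii)] There are a unimodular constant $c$, signs $\epsilon_i$ and maps $n_i\colon B\to\N$, $1\le i\le I$, with
\begin{equation}\label{E:transfer}
f_1(\langle P\rangle(m))=c\prod_{i=1}^I\Phi(n_i(m))^{\epsilon_i}\qquad(m\in B).
\end{equation}
Moreover, for each $i$ and every $E\subseteq\N$,
\begin{equation}\label{E:exc}
\lE_{m\le x}\mathbf 1_{m\in B,\ n_i(m)\in E}\ll\lE_{n\le x}\mathbf 1_E(n)+o(1).
\end{equation}
\item[(iii)] If $\Phi$ converges in logarithmic density, then $f_1(\langle P\rangle(m))$ converges in logarithmic density on $B$.
\end{itemize}
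\end{lemma}

\begin{proof}
Take a representation \eqref{E:rep} on a tube $T(1,\Gamma)$, where the modulus of $\Gamma$ is coprime to $M$. Let $B$ consist of the large elements of $L_1(T(1,\Gamma))$. If $a=L_1(v)$, then $\Gamma\cap(v+M\Z^{r+1})$ is a class on which $L_1\equiv a\bmod M$. So (i) follows from Lemma~\ref{L:Bohr}.

For each $m\in B$, choose $N\in T(1,\Gamma)$ with $L_1(N)=m$. Applying the character $(f_1,\dots,f_k)$ of $\Q_+^k$ to \eqref{E:rep} gives \eqref{E:transfer}. Since $m=q\alpha_1N_0+O(1)$, we have $n_i(m)=\kappa_i'm+O(1)$ with $\kappa_i'>0$. Thus $n_i$ has fibers of bounded size and $n_i(m)\asymp m$, which gives \eqref{E:exc}. Part (iii) follows from (ii).
\end{proof}

The freedom to choose the residue class in (i) is what rules out Dirichlet characters.

\begin{lemma}\label{L:kill}
Suppose that $\Rel$ contains some $P=\sum_i\nu_iX^i$ with $P(1)=0$ and $\nu_0=\pm1$. If $\Phi$ converges in logarithmic density and $f_1$ is tame, then $f_1(n)=n^{it}$ for some $t\in\R$ and all $n\in\N$.
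\end{lemma}

\begin{proof}
Take $t$, $M_0$ and $\psi(n)=f_1(n)n^{-it}$ as in \eqref{E:const}, and choose $s$ with $\nu_i=0$ for $|i|>s$. Let $l\in\N$, and put $a=q_1M_0s!$ and $M=alM_0$. Apply Lemma~\ref{L:transfer} to $P$ and $M$. As $P(1)=0$, we have $\langle P\rangle(m)\to1$. So $\psi(\langle P\rangle(m))$ converges in logarithmic density on $B$, say to $c$.

By \eqref{E:const}, the product $\prod_{i\ne0}\psi(m+i)^{\nu_i}$ has a constant value $c'$ on the large multiples $m$ of $a$. Let $a'\in\{a,al\}$. If $m\equiv a'\bmod M$, then $a\mid m$, and $\psi(m)=\psi(a')$ by \eqref{E:const}. By Lemma~\ref{L:transfer} (i), the elements of $B$ in this residue class have positive lower logarithmic density. Hence $c=c'\psi(a')^{\nu_0}$ for both choices of $a'$. It follows that $\psi(al)=\psi(a)$, that is, $\psi(l)=1$.
\end{proof}

\begin{proposition}\label{P:rigid}
Suppose that $X^h-1\in\Rel$ for some integer $h\ne0$. If $\Phi$ converges in logarithmic density, then $f_1(n)=n^{it}$ for some $t\in\R$ and all $n\in\N$. If $\Phi$ is eventually constant, then $f_1=1$.
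\end{proposition}

\begin{proof}
By Lemma~\ref{L:transfer} and Proposition~\ref{P:tame}, $f_1$ is tame, and Lemma~\ref{L:kill} gives the first claim. If $\Phi$ is eventually constant, then \eqref{E:transfer} shows that $(1+h/m)^{it}$ is constant on an infinite set of $m$. This forces $t=0$.
\end{proof}

\subsection{Crossing the first discontinuity}

We now construct elements of $\Rel$ when there are no shifts.

\begin{proposition}\label{P:wall}
Suppose that $\alpha_1,\dots,\alpha_k$ are distinct and $\gamma_1=\dots=\gamma_k=0$. After reordering the indices, the following hold.
\begin{itemize}
\item[(i)] If $\alpha_1,\dots,\alpha_k$ are linearly independent over $\Q$, then $X^h-1\in\Rel$ for some $h\in\N$.
\item[(ii)] Let $s$ be the number of $j\ne1$ for which $\alpha_1+\alpha_j$ or $\alpha_1-\alpha_j$ is rational. Then $(X-1)(X^h-1)^s\in\Rel$ for some $h\in\N$.
\item[(iii)] For every $\rho\in\N$, there are $H\in\N$ and $P\in\Rel$ such that $P\equiv X^{H+1}-X$ coefficientwise modulo $\rho$.
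\end{itemize}
\end{proposition}

\begin{proof}
Choose $w\in\R^r$ at which none of the nonzero forms among $\ell_j$ and $\ell_i\pm\ell_j$ vanishes. Some $\ell_j$ is nonzero, since some slope is irrational. After reordering, and multiplying $w$ by a nonzero real number, we may assume that
\[\ell_1(w)=1\ge|\ell_j(w)|\qquad\text{for all }j.\]
Let $J=\{j\ne1:|\ell_j(w)|=1\}$. This is the set of $j\ne1$ with $\ell_j=\pm\ell_1$, so $|J|=s$ by \eqref{E:dict}. For $j\notin J\cup\{1\}$, either $\ell_j=0$ or $0<|\ell_j(w)|<1$. Hence, for small $\varepsilon>0$, the points $(1-\varepsilon)w$ and $(1+\varepsilon)w$ determine admissible vectors $b$ and $b'$ with
\[b_1=0,\qquad b_1'=1,\qquad b_j=b_j'\quad(j\notin J\cup\{1\}).\]
We also note that
\begin{equation}\label{E:prop}
\text{if }L_j=\sigma L_1\text{ with }j\ne1,\text{ then }0<\sigma<1.
\end{equation}
Indeed, $\sigma=\alpha_j/\alpha_1$ is positive and different from $1$, and $\sigma=\ell_j(w)\le1$.

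For part (i), the forms $L_j$ are linearly independent by \eqref{E:dict}. So there is $v\in\Z^{r+1}$ with $h=L_1(v)>0$ and $L_j(v)=0$ for $j\ne1$. By Proposition~\ref{P:ext} and Lemma~\ref{L:group}, the map
\begin{equation}\label{E:shift}
\frac{\bA_b(N+v)}{\bA_b(N)}=\Big(\frac{L_1(N)+h}{L_1(N)},1,\dots,1\Big)
\end{equation}
is representable, as required.

For part (ii), start with the representable map $\Psi=\bA_{b'}/\bA_b$. Its first coordinate is $\langle X-1\rangle(L_1(N))$. Its $j$-th coordinate depends only on $L_j(N)$, and equals $1$ for $j\notin J\cup\{1\}$. If $j\in J$, then $L_j$ is not proportional to $L_1$, since the factor would be $\ell_j(w)=\pm1$, contrary to \eqref{E:prop}. Thus there are $v_j\in\Z^{r+1}$, $j\in J$, with $L_j(v_j)=0$ and $L_1(v_j)\ne0$. Passing to multiples, we may assume that all the $L_1(v_j)$ equal the same $h\in\N$. Replacing $\Psi$ by $\Psi(\cdot+v_j)/\Psi$ makes the $j$-th coordinate equal to $1$, and multiplies the polynomial in the first coordinate by $X^h-1$. Doing this for each $j\in J$ in turn proves (ii).

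For part (iii), consider the forms $\widetilde L_j(v,u)=L_j(v)+ub_j'$ on $\Z^{r+1}\times\Z$. If $\widetilde L_j=\sigma\widetilde L_1$ with $j\ne1$, then $\sigma=b_j'$ is an integer, again contrary to \eqref{E:prop}. So for $2\le j\le k$ there is $(v_j,u_j)$ at which $\widetilde L_j$ vanishes and $\widetilde L_1$ does not. Let $W$ be given by Proposition~\ref{P:ext} for $b'$. Passing to nonzero multiples, we may assume that
\[u_j\ge0,\qquad W\mid u_j,\qquad \widetilde L_1(v_j,u_j)=\pm h,\]
where $h$ is a positive multiple of $q_1$ which does not depend on $j$. For $S\subseteq\{2,\dots,k\}$, put $d_S=1+\sum_{i\in S}u_i$ and $v_S=\sum_{i\in S}v_i$. The map $N\mapsto\bA_{d_Sb'}(N+v_S)$ is representable, and its $j$-th coordinate is
\[L_j(N)+b_j'+\sum_{i\in S}\widetilde L_j(v_i,u_i).\]
Multiply these maps with exponents $(-1)^{|S|}$. All coordinates but the first cancel, and the first corresponds to $X\prod_{j\ge2}(1-X^{\pm h})$. Since $q_1\mid h$, we deduce that $X\,U(X^h)(X^h-1)^{k-1}\in\Rel$ for every $U\in\Z[Z]$.

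It remains to use the periodicity of polynomial sequences modulo $\rho$, which plays a similar role in \cite{Te}. The ring $\Z[Z]/(\rho,(Z-1)^{k-1})$ is finite, and $Z$ is a unit in it. So there are $l\in\N$ and $U\in\Z[Z]$ with $Z^l-1\equiv U(Z)(Z-1)^{k-1}\bmod\rho$. This proves (iii) with $H=lh$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:A}}

By symmetry, we may assume that $\alpha$ is irrational, and that $\alpha\ge\beta$ if $\alpha/\beta$ is rational. We work with $k=2$, $(\alpha_1,\gamma_1)=(\alpha,\gamma)$ and $(\alpha_2,\gamma_2)=(\beta,\delta)$, so that $\ell_1\ne0$. We claim that $X^h-1\in\Rel$ for some $h\ne0$. In each case below, representability follows from Proposition~\ref{P:ext} and Lemma~\ref{L:group}.

\medskip
\noindent\textbf{Case 1. $\alpha/\beta$ is irrational.} A generic point of the open set $\{y:0<\ell_1(y)+\gamma<1\}$ determines an admissible $b$ with $b_1=0$. The forms $L_1,L_2$ are linearly independent, so the claim follows from \eqref{E:shift}.

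\medskip
\noindent\textbf{Case 2. $\beta=\sigma\alpha$ with $\sigma\in\Q\cap(0,1]$.} Here $L_2=\sigma L_1$. The quantity $s=\ell_1(y)+\gamma$ takes all real values, and $\ell_2(y)+\delta=\sigma s+\delta'$, where $\delta'=\delta-\sigma\gamma$.

Suppose first that $\sigma s_0+\delta'\notin\Z$ for some $s_0\in\{0,1\}$. Values of $s$ on the two sides of $s_0$ give admissible vectors $b=(s_0-1,b_2)$ and $b'=(s_0,b_2)$. The quotient $\bA_{b'}/\bA_b$ shows that $X^{s_0}-X^{s_0-1}\in\Rel$. This is the claim with $h=1$ or $h=-1$.

Otherwise $\delta'$ and $\sigma+\delta'$ are both integers. Then $\sigma=1$, and $\delta'=\delta-\gamma$ is nonzero by hypothesis. The vector $b=(0,\delta')$ is admissible. Take $W$ from Proposition~\ref{P:ext}, put $d=1+Wq_1$ and $h=(1-d)\delta'$, and choose $v\in\Z^{r+1}$ with $L_1(v)=h$. Writing $m=L_1(N)=L_2(N)$, we have
\[\frac{\bA_{db}(N+v)}{\bA_b(N)}=\Big(\frac{m+h}m,\frac{m+h+d\delta'}{m+\delta'}\Big)=\Big(\frac{m+h}m,1\Big).\]
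This completes the proof of the claim.

\medskip
For part (i), let $f\in\M$ be trivial on all the ratios with $n\ge n_0$. Proposition~\ref{P:rigid}, with $(f_1,f_2)=(f,\bar f)$, gives $f=1$. The quotient of $\Q_+$ by the group generated by the ratios thus has no nontrivial character, so it is trivial.

For part (ii), let $\xi$ belong to the dual group $\widehat G$. Applying Proposition~\ref{P:rigid} to $\xi\circ f$ and its conjugate, we find $t(\xi)\in\R$ such that $\xi(f(n))=n^{it(\xi)}$ for all $n$. This number is unique, so $t\colon\widehat G\to\R$ is a homomorphism. For a compact interval $I$, the set $\{n\mapsto n^{iu}:u\in I\}$ is compact in $\M$ under pointwise convergence. As $\xi\mapsto\xi\circ f$ is continuous, $t^{-1}(I)$ is closed. Hence $t$ is a Borel measurable homomorphism, and so it is continuous (see \cite[Theorem 22.18]{HR}).

By Pontryagin duality, there is a continuous homomorphism $\phi\colon\R\to G$ with $\xi(\phi(u))=e^{it(\xi)u}$ for all $\xi$ and $u$. Characters separate points, so $f(n)=\phi(\log n)$. The sequence in (ii) therefore tends to $\phi(\log(\alpha/\beta))$, which identifies $C$. \qed

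\subsection{Proofs of Theorems~\ref{T:B} and~\ref{T:C}}

Both proofs remove one slope at a time. The hypotheses pass to subfamilies, and they imply that the slopes are distinct and that at most one is rational. So Section~\ref{S:iso} applies unless we are left with a single rational slope $a/q$. In that case $\Phi(qln)=f_1(l)\Phi(qn)$ for all $l,n\in\N$, and convergence of $\Phi$ in logarithmic density forces $f_1=1$. We set this case aside from now on.

\begin{proof}[Proof of Theorem~\ref{T:B}]
Use part (i) of Proposition~\ref{P:wall} under hypothesis (i), and part (ii), with $s=0$, under hypothesis (ii). In both cases, after reordering, $X^h-1\in\Rel$ for some $h\in\N$.

If $\Phi(n)=1$ for all large $n$, then $f_1=1$ by Proposition~\ref{P:rigid}. We discard the first slope and conclude by induction that all the $f_j$ are trivial. So the sequences are jointly generating.

If $\Phi$ converges in logarithmic density, Proposition~\ref{P:rigid} gives $f_1(n)=n^{it_1}$. When $k\ge2$, we discard the first slope and replace $f_2(n)$ by $f_2(n)n^{it_1}$. The new product still converges in logarithmic density, because $[\alpha_1n]/[\alpha_2n]\to\alpha_1/\alpha_2$. By induction, $f_j(n)=n^{it_j}$ for every $j$. With $t=t_1+\dots+t_k$, it follows that $n^{it}$ converges in logarithmic density. Comparing $n$ with $ln$ gives $l^{it}=1$ for all $l\in\N$, so $t=0$.
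\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Reorder the slopes as in Proposition~\ref{P:wall}, and take $P$ and $H$ from its part (iii). Since $f_1^\rho=1$,
\begin{equation}\label{E:finite}
f_1(\langle P\rangle(m))=f_1(m+1+H)\overline{f_1(m+1)}.
\end{equation}
By Lemma~\ref{L:transfer}, this converges in logarithmic density on a Bohr set. A translate of a Bohr set is a Bohr set, so $f_1$ is tame by Proposition~\ref{P:tame}. The polynomial in Proposition~\ref{P:wall} (ii) vanishes at $1$ and has constant term $\pm1$. Lemma~\ref{L:kill} therefore gives $f_1(n)=n^{it}$, and $t=0$ because $f_1$ has finite order. We discard the first slope and use induction. The last assertion of the theorem follows by duality.
\end{proof}

\subsection{Proof of Theorem~\ref{T:D}}

Take $f_1=\dots=f_k=\lambda$, and suppose that \eqref{E:99} fails. Then there are a sign $\sigma$ and a sequence of values $x\to\infty$ along which $\lE_{n\le x}\mathbf 1_{\Phi(n)\ne\sigma}\to0$. Take $P$ and $H$ from Proposition~\ref{P:wall} (iii) with $\rho=2$. By \eqref{E:transfer}, \eqref{E:exc} and \eqref{E:finite}, the product $\lambda(m+H)\lambda(m)$ is constant on a Bohr set, apart from a subset whose logarithmic averages tend to $0$ along the same sequence.

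Apply Lemma~\ref{L:weight} to this Bohr set, with $f=\lambda$ and $h=H$. Along our sequence, the left-hand side of \eqref{E:weight} tends to $\kappa$ or $-\kappa$. The right-hand side tends to $0$ by Theorem~\ref{T:Tao}. This contradicts $\kappa>0$. \qed

\section{Appendix: Two hypotheses that cannot be dropped}

The first example is a classical one. It shows that Theorem~\ref{T:A} fails when both slopes are rational.

\begin{example}
Let $f\in\M$ agree with the Legendre symbol modulo $5$ at all primes $p\ne5$, and put $f(5)=1$. Then $f(5n+1)=f(5n+4)=1$ for all $n$, while $f(2)=-1$. So $2$ does not lie in the group generated by the ratios $(5n+1)/(5n+4)$.
\end{example}

The second is a variant of an example in \cite{TW}. It shows that the rigidity statements need complete multiplicativity.

\begin{example}
The function $f(n)=(-1)^{n+1}$ is multiplicative and unimodular, and it is not of the form $n^{it}$. Nevertheless, $f([(\sqrt2+2)n])=f([\sqrt2n])$ for all $n$.
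\end{example}

\begin{thebibliography}{99}

\bibitem{CHRST} D.~Crn\v cevi\'c, F.~Hern\'andez, K.~Rizk, K.~Sereesuchart and R.~Tao, \emph{On the multiplicative independence between $n$ and $\lfloor\alpha n\rfloor$}, arXiv:2211.15830.

\bibitem{El} P.~D.~T.~A.~Elliott, \emph{Arithmetic functions and integer products}, Grundlehren Math. Wiss. 272, Springer, 1985.

\bibitem{EK} P.~D.~T.~A.~Elliott and J.~Kish, \emph{Harmonic analysis on the positive rationals. Determination of the group generated by the ratios $(an+b)/(An+B)$}, Mathematika 63 (2017), 919--943.

\bibitem{Er} P.~Erd\H os, \emph{On the distribution function of additive functions}, Ann. of Math. 47 (1946), 1--20.

\bibitem{FH} N.~Frantzikinakis and B.~Host, \emph{Furstenberg systems of bounded multiplicative functions and applications}, Int. Math. Res. Not. (2021), 6077--6107; arXiv:1804.08556.

\bibitem{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract harmonic analysis I}, second edition, Springer, 1979.

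\bibitem{Hi} A.~Hildebrand, \emph{On a conjecture of Balog}, Proc. Amer. Math. Soc. 95 (1985), 517--523.

\bibitem{KP1} I.~K\'atai and B.~M.~Phong, \emph{On the multiplicative group generated by $\{[\sqrt2n]/n\mid n\in\N\}$}, Acta Math. Hungar. 145 (2015), 80--87.

\bibitem{KP2} I.~K\'atai and B.~M.~Phong, \emph{On the multiplicative group generated by $\{[\sqrt2n]/n\mid n\in\N\}$. II}, Acta Sci. Math. (Szeged) 81 (2015), 431--436.

\bibitem{KP3} I.~K\'atai and B.~M.~Phong, \emph{On the multiplicative group generated by $\{[\sqrt2n]/n\mid n\in\N\}$. III}, Acta Math. Hungar. 147 (2015), 247--254.

\bibitem{KP5} I.~K\'atai and B.~M.~Phong, \emph{On the multiplicative group generated by $\{[\sqrt2n]/n\mid n\in\N\}$. V}, Notes Number Theory Discrete Math. 29 (2023), 348--353.

\bibitem{Kl} O.~Klurman, \emph{Correlations of multiplicative functions and applications}, Compos. Math. 153 (2017), 1622--1657; arXiv:1603.08453.

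\bibitem{Ta} T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

\bibitem{Ta2} T.~Tao, \emph{The Erd\H os discrepancy problem}, Discrete Anal. (2016), Paper No.~1.

\bibitem{Te} J.~Ter\"av\"ainen, \emph{On the Liouville function at polynomial arguments}, Amer. J. Math. 146 (2024).

\bibitem{TW} J.~Ter\"av\"ainen and A.~Walker, \emph{On a Bohr set analogue of Chowla's conjecture}, arXiv:2303.12574.

\bibitem{WTS} E.~Wirsing, Y.-S.~Tang and P.-T.~Shao, \emph{On a conjecture of K\'atai for additive functions}, J. Number Theory 56 (1996), 391--395.

\end{thebibliography}

\end{document}
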